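\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hyp}{Hypothesis (H)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\hac}{\mathcal H}
\newcommand{\Cg}{\mathcal C^{\gamma-}}
\newcommand{\Cb}{\mathcal C_b^{\gamma-}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{An explicit description of the support of a stochastic wave equation in dimension three}
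\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The support of the law of the solution to a stochastic wave equation in three space dimensions is known to be the closure of a family of controlled solutions. We compute this closure, in H\"older topology, for arbitrary Lipschitz coefficients. With null initial conditions, a function belongs to the support if and only if it follows the noiseless solution until the noise is switched on, and solves the noiseless equation wherever its value lies in the interior of the zero set of the diffusion coefficient. If this interior is empty, the description extends to general initial conditions. Both assumptions made on the noise are necessary.
\end{abstract}

\section{Introduction}

This paper determines which functions belong to the topological support of the law of the solution to
\begin{equation}\label{eq}
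\Box u=\sigma(u)\dot M+b(u),\qquad u(0,\cdot)=v_0,\quad \partial_tu(0,\cdot)=\tilde v_0,
\end{equation}
on $E=[0,T]\times\R^3$. Here $\Box=\partial_t^2-\Delta$, and points of $E$ are written $z=(t,x)$. The centred Gaussian noise $M$ is white in time. Its spatial covariance is a non-negative, non-negative definite tempered measure $\Gamma$, with spectral measure $\mu$. Thus $\E(M(\varphi)M(\psi))=\int\langle\varphi(s),\psi(s)\rangle_\hac\,ds$, where
\[
\langle\varphi,\psi\rangle_\hac=\int(\varphi\star\psi(-\cdot))\,d\Gamma=\int\hat\varphi\,\overline{\hat\psi}\,d\mu,\qquad
\hat\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)\,dx .
\]
Let $\hac$ be the corresponding completion of $C_c^\infty(\R^3)$, and $\hac_T=L^2([0,T];\hac)$. The space $\hac$ contains the compactly supported signed measures whose Fourier transform is in $L^2(\mu)$. We fix an orthonormal basis $(e_j)\subset C_c^\infty(\R^3)$ of $\hac$, and use the augmented filtration $(\mathcal F_t)$ of the independent Brownian motions $W_j(t)=M(1_{[0,t]}e_j)$.

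Let $G(t)$ be the uniform measure of total mass $t$ on the sphere $\{|x|=t\}$. For a random field $Z$, put $K_z[Z](s)=1_{\{s<t\}}Z(s,\cdot)G(t-s,x-\cdot)$ and
\[
I(Z)(z)=\sum_j\int_0^T\langle K_z[Z](s),e_j\rangle_\hac\,dW_j(s),\qquad
J(Z)(z)=\int_0^t[G(t-s)\star Z(s,\cdot)](x)\,ds .
\]
Following \cite{Dal,DQ}, equation \eqref{eq} means $u=X^0+I(\sigma(u))+J(b(u))$, where $X^0$ is the free wave with data $(v_0,\tilde v_0)$. The controlled solutions $\Phi^h$, $h\in\hac_T$, are defined by
\[
\Phi^h(z)=X^0(z)+\langle K_z[\sigma(\Phi^h)],h\rangle_{\hac_T}+J(b(\Phi^h))(z).
\]
We write $u^0=\Phi^0$ for the noiseless solution.

Denote by $\|g\|_\rho$ the $\rho$-H\"older norm of $g$ on $E$, supremum included. For $R>T$, denote by $\|g\|_{\rho,R}$ the same norm on $D_R=\{z\in E:|x|\le R-t\}$. For $\gamma\in\,]0,1]$, let $\Cg$ be the separable Fr\'echet space defined by the seminorms $\|\cdot\|_{\rho,R}$, $0<\rho<\gamma$, $R>T$. Let $\Cb$ consist of the functions with $\|g\|_\rho<\infty$ for all $\rho<\gamma$. The following is assumed throughout.

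\begin{hyp}
The functions $\sigma,b$ are Lipschitz continuous, $X^0\in\Cb$, and
\begin{itemize}
\item[\rm(H1)] $\int(1+|\xi|^2)^{\rho-1}\mu(d\xi)<\infty$ for every $\rho<\gamma$;
\item[\rm(H2)] $\|\varphi\|_\hac>0$ for every non-zero $\varphi\in C_c^\infty(\R^3)$.
\end{itemize}
\end{hyp}

The condition on $X^0$ holds, for instance, if $v_0\in C_b^2$ and $\tilde v_0\in C_b^1$. Since $\hat\varphi$ is analytic, (H2) holds whenever $\mu$ has a non-zero absolutely continuous part. The Riesz covariance $|x|^{-\beta}dx$, $\beta\in\,]0,2[$, satisfies (H1) and (H2) with $\gamma=(2-\beta)/2$.

Support theorems go back to Stroock and Varadhan \cite{SV}. An approach based on approximations and Girsanov's theorem was developed for stochastic partial differential equations in \cite{MS94,BMS,MS00}. In dimension three, Delgado-Vences and Sanz-Sol\'e \cite[Theorem 3.1]{DS14} considered the Riesz covariance and null initial conditions. Their theorem states that the support in $C^\rho([t_0,T]\times K)$ is the closure of $\{\Phi^h:h\in\hac_T\}$, for $t_0>0$, $K$ compact and $\rho<(2-\beta)/2$. They allowed non-null initial conditions for affine $\sigma$ in \cite{DS16}. Delgado-Vences \cite{D18} treated Lipschitz $\sigma$ under the covariance conditions of Hu, Huang and Nualart \cite{HHN}.

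These results do not say which functions lie in the closure. If $\sigma$ has no zeros, one can divide by it and follow any smooth trajectory; for full support in a non-degenerate parabolic setting, see \cite{Han}. If $\sigma$ has zeros, the control vanishes on a set that depends on the trajectory. Already for $\sigma(u)=u$ this is a bilinear control problem. The works \cite{Ouz,BPP} on such problems concern reaching a final state, whereas here the whole trajectory has to be approximated.

Our main result identifies the closure. Let $\cZ$ be the \emph{interior} of $\{\sigma=0\}\subset\R$. Put $\cO=\{z\in E:\sigma(u^0(z))\ne0\}$, and let
\[
\cO^+=\{(t,x)\in E:\ |x-y|<t-s\text{ for some }(s,y)\in\cO\}
\]
be its open future. Define
\begin{equation}\label{S}
\cS=\bigl\{\phi\in\Cg:\ \phi=u^0\text{ on }E\setminus\cO^+,\quad \Box\phi=b(\phi)\text{ in }\{0<t<T,\ \phi\in\cZ\}\bigr\},
\end{equation}
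the equation being understood in the sense of distributions. Theorem \ref{main} states that \emph{the support of the law of $u$ in $\Cg$ equals $\cS$} in each of three cases: $\cZ$ is empty, the initial conditions are constant, or $\sigma(v_0)$ has no zeros. This covers all the coefficients of \cite{DS14}, in a finer topology and up to time $0$. In that setting, if $\sigma$ vanishes on no interval, then either $u\equiv0$ or the support is as large as for additive noise. This is so even if the zero set of $\sigma$ has positive Lebesgue measure. We also show that (H1) and (H2) are necessary, and that the support can be smaller than $\cS$ outside the three cases.

The proof has a probabilistic part and a deterministic part. The first shows that the support contains the solutions of $\Box\psi=b(\psi)+f$ whose force $f$ stays away from $\{\sigma(\psi)=0\}$. It uses the regularization of the noise of \cite{MS00,DS14}, but the coefficient of the regularized noise is delayed as well. The delay avoids the additive error $f_n$ of \cite[Lemma 2.8]{DS14}, which does not vanish with the increment. No result of \cite{DS14,DS16,D18} is used.

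The second part is the core of the paper. To a given $\phi\in\cS$ we add ten small plane waves of high frequency. Their sum has many narrow peaks, each enclosed by a trough. We move the force $\Box\phi-b(\phi)$ onto the peaks, in a way that does not resonate with the wave operator. We then cut each peak at a level where $\sigma\neq0$. The use of small fast oscillations to meet a pointwise constraint goes back to Nash \cite{Nash}, and our condition on light rays is in the spirit of \cite{BLR}.

Section \ref{s2} contains the two approximation results. Section \ref{s3} is devoted to the support theorem and to its limits. Two technical lemmas are proved in Section \ref{s4}, and the Appendix gives existence, uniqueness and stability for the equations involved. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm of a random variable, and $C$ for constants that may change from line to line. We often use interpolation: a sequence that is bounded in a H\"older norm and converges uniformly also converges in the H\"older norms of lower exponent.

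\section{Approximations of the wave equation}\label{s2}

\subsection{A delayed scheme}

For $\varphi\in C_c^\infty(\R^3)$, the function $\bar\varphi=\Gamma\star\varphi$ is smooth with bounded derivatives. A control $h$ is \emph{simple} if $h(s)=\sum_{j\le m}h_j(s)\varphi_j$, with $h_j$ bounded and $\varphi_j\in C_c^\infty(\R^3)$. Then $\langle K_z[Z],h\rangle_{\hac_T}=J(Z\bar h)(z)$, where $\bar h=\sum_jh_j\bar\varphi_j$.

Let $t_i=iT/n$. For $s\in[t_i,t_{i+1}[$ and $1\le i<n$, set
\[
w^n(s)=\frac nT\sum_{j\le n}\bigl(W_j(t_i)-W_j(t_{i-1})\bigr)e_j,\qquad Z^n(s,x)=Z(t_{i-1},x).
\]
For $s<t_1$, set $w^n(s)=0$ and $Z^n(s,x)=Z(0,x)$. Define $I_n(Z)=J(Z^n\bar w^n)$.

For $K\in\hac_T$ and $s\in[t_{i-1},t_i[$, $1\le i<n$, let $T_nK(s)$ be the projection on $\operatorname{span}(e_1,\dots,e_n)$ of the mean of $K$ over $[t_i,t_{i+1}[$. Let $T_nK=0$ on the last interval. The operators $T_n$ are contractions and converge strongly to the identity. If $Z$ is adapted, then so is $T_nK_z[Z^n]$, because of the delay. Hence
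\begin{equation}\label{In}
I_n(Z)(z)=\sum_j\int_0^T\langle T_nK_z[Z^n](s),e_j\rangle_\hac\,dW_j(s).
\end{equation}

Given Lipschitz functions $A,B$ and a deterministic simple control $h$, consider
\begin{align}
X_n&=X^0+I(A(X_n))+I_n(B(X_n))+J\bigl(b(X_n)+\sigma(X_n)\bar h\bigr),\label{Xn}\\
X&=X^0+I((A+B)(X))+J\bigl(b(X)+\sigma(X)\bar h\bigr).\label{X}
\end{align}
These equations are covered by Theorem \ref{app}.

\begin{theorem}\label{delay}
For all $\rho<\gamma$, $R>T$ and $p\ge2$, we have $\sup_n\E\|X_n\|_{\rho,R}^p<\infty$ and $\E\|X_n-X\|_{\rho,R}^p\to0$.
\end{theorem}

\begin{proof}
Put $Z=B(X)$. By Theorem \ref{app}, it suffices to show that $I(Z)(z)-I_n(Z)(z)\to0$ in $L^p(\Omega)$, uniformly on $D_R$. Write $\tn{\cdot}$ for the norm of $L^p(\Omega;\hac_T)$. By \eqref{In} and Burkholder's inequality, the $L^p$ norm of this difference is at most
\[
C\tn{(1-T_n)K_z[Z]}+C\tn{K_z[Z-Z^n]}.
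\]
The set $\{K_z[Z]:z\in D_R\}$ is compact in $L^p(\Omega;\hac_T)$ by \eqref{k3}, so the first term tends to zero uniformly. The second does too, by \eqref{k1} and the uniform $L^p$-continuity of $Z$.
\end{proof}

Let $\Sigma_{\rho,R}$ be the set of $g\in C^\rho(D_R)$ such that $\Pb(\|u-g\|_{\rho,R}<\eta)>0$ for all $\eta>0$. It is closed, and by separability it contains $u|_{D_R}$ almost surely. Let $\Lambda_{\rho,R}$ be the closure of $\{\Phi^h|_{D_R}:h\in\hac_T\}$ in $C^\rho(D_R)$. A function of $\Cg$ is in the support of the law of $u$ exactly when its restrictions lie in all the sets $\Sigma_{\rho,R}$. It is in the closure of $\{\Phi^h\}$ exactly when they lie in all the sets $\Lambda_{\rho,R}$.

The next lemma turns an additive force into a control.

\begin{lemma}\label{force}
Let $A=\sigma$ or $A=0$, and let $h$ be a deterministic simple control. Let $X$ be an adapted field with paths in $\Cg$ and bounded second moments, such that
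\[
X=X^0+I(A(X))+J\bigl(b(X)+\sigma(X)\bar h+\Theta\bigr).
\]
Assume that $\Theta$ is predictable and that, almost surely, $\Theta(s,\cdot)$ is bounded uniformly in $s$ in every local H\"older norm of exponent less than $\gamma$. Then, almost surely on the event
\[
\Omega_0=\bigl\{\inf\{|\sigma(X(z))|:z\in D_R,\ \Theta(z)\ne0\}>0\bigr\},
\]
the function $X|_{D_R}$ belongs to $\Sigma_{\rho,R}$ if $A=\sigma$, and to $\Lambda_{\rho,R}$ if $A=0$.
\end{lemma}

\begin{proof}
Fix $\rho<\rho_1<\rho_2<\gamma$. Let $Q=\{|x|\le R+1\}$, and take $\chi\in C_c^\infty(Q)$ equal to $1$ on $\{|x|\le R\}$. For a predictable process $k$ that is bounded in $C^{\rho_1}(Q)$, let $X^k$ solve
\[
X^k=X^0+I(A(X^k))+J\bigl(b(X^k)+\sigma(X^k)\chi k\bigr).
\]
For $N\in\mathbb N$, put
\[
\tilde k=\bar h+\frac{\Theta\,\sigma(X)}{\max(\sigma(X)^2,N^{-2})},\qquad
k(s)=\tilde k(s)\,1_{\{\|\tilde k(s)\|_{C^{\rho_2}(Q)}\le N\}}.
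\]
Let $\Omega_N$ be the event on which $\sigma(X)k=\sigma(X)\bar h+\Theta$ everywhere on $D_R$. Up to a null set, $\Omega_0\subset\bigcup_N\Omega_N$. Let $\tau$ be the first time at which the time integral of $\sup_{|x|\le R-s}|\sigma(X)(k-\bar h)-\Theta|(s,x)$ becomes positive, with $\tau=T$ if it never does. By \eqref{stab}, $X=X^k$ on $D_R\cap\{t\le\tau\}$. Hence $X=X^k$ on $D_R$, almost surely on $\Omega_N$. It remains to prove the conclusion for $X^k$.

The space $\{\bar\varphi:\varphi\in C_c^\infty(\R^3)\}$ is dense in $C^\infty(\R^3)$. Indeed, suppose that a compactly supported distribution $\nu$ annihilates it. Then $\|\nu\star\varphi\|_\hac=0$ for every test function $\varphi$, and (H2) gives $\nu=0$. Moreover, the ball of radius $N$ of $C^{\rho_2}(Q)$ is compact in $C^{\rho_1}(Q)$ and lies in the closure of the smooth functions. So there are predictable processes $h_m$, each with finitely many values in $C_c^\infty(\R^3)$, such that $\|\bar h_m(s)-k(s)\|_{C^{\rho_1}(Q)}\le1/m$ for all $s$.

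By Theorem \ref{app}, $\|X^{\bar h_m}-X^k\|_{\rho,R}\to0$ in probability. By \eqref{stab}, removing $\chi$ from the equation does not change $X^{\bar h_m}$ on $D_R$. If $A=0$, the resulting solution is $\Phi^{h_m(\omega)}$. If $A=\sigma$, it solves \eqref{eq} driven by the processes $W_j+\int_0^\cdot\langle h_m,e_j\rangle_\hac\,ds$. By Girsanov's theorem, it then has the law of $u$ under a probability equivalent to $\Pb$. In both cases $X^{\bar h_m}|_{D_R}$ lies almost surely in the required closed set, and so does the limit.
\end{proof}

\begin{theorem}\label{skel}
The support of the law of $u$ in $\Cg$ is the closure of $\{\Phi^h:h\in\hac_T\}$.
\end{theorem}

\begin{proof}
For $\kappa>0$, let $\sigma_\kappa=\operatorname{sign}(\sigma)(|\sigma|-\kappa)_+$. Then $|\sigma-\sigma_\kappa|\le\kappa$ and $\operatorname{Lip}\sigma_\kappa\le\operatorname{Lip}\sigma$. Consider \eqref{Xn} with $B=\pm\sigma_\kappa$ and $A\in\{\sigma,0\}$. It has the form required in Lemma \ref{force}, with $\Theta=B(X_n)^n\bar w^n$. If $z\in D_R$ and $\Theta(z)\ne0$, then
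\[
|\sigma(X_n(z))|\ge\kappa-\operatorname{Lip}\sigma\,\|X_n\|_{\rho,R}(2T/n)^\rho .
\]
Thus $\Pb(\Omega_0)\to1$ by Theorem \ref{delay}. The conclusion of Lemma \ref{force} therefore holds almost surely for the solution $X$ of \eqref{X}.

Take $A=0$, $B=\sigma_\kappa$ and $h=0$. By Theorem \ref{app}, $X\to u$ in probability as $\kappa\to0$. Hence $u|_{D_R}\in\Lambda_{\rho,R}$ almost surely, and $\Sigma_{\rho,R}\subset\Lambda_{\rho,R}$.

Take $A=\sigma$ and $B=-\sigma_\kappa$. Now $X\to\Phi^h$ as $\kappa\to0$, so $\Phi^h|_{D_R}\in\Sigma_{\rho,R}$ for simple $h$. Simple controls are dense in $\hac_T$, and $h\mapsto\Phi^h$ is continuous by Theorem \ref{app}. Hence $\Lambda_{\rho,R}\subset\Sigma_{\rho,R}$.
\end{proof}

\subsection{Strict solutions}

For a continuous function $\phi$ on $E$, let $\fs(\phi)$ be the closure in $E$ of the support of the distribution $\Box\phi-b(\phi)$ on $]0,T[\times\R^3$. We call $\psi$ an \emph{$R$-strict solution} if $\psi\in\Cb$, $\psi=u^0$ for small $t$, and
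\[
\sigma(\psi(z))\ne0\quad\text{for all }z\in\fs(\psi)\text{ with }|x|\le R.
\]
Let $\cA_R$ be the closure in $\Cg$ of the set of $R$-strict solutions, and $\cA=\bigcap_{R>T}\cA_R$.

We shall regularize forces as follows. Fix a smooth probability density $\varrho$ with compact support in $\{z\in\R^4:|z|<1,\ t>0\}$, and let $\varrho_\eps=\eps^{-4}\varrho(\cdot/\eps)$. If $\phi\in\Cb$ equals $u^0$ for small $t$, put
\begin{equation}\label{moll}
U=\phi-X^0-J(b(\phi)),\qquad U_\eps=U\star\varrho_\eps,\qquad f=\Box U_\eps,
\end{equation}
where $U$ is extended by zero for $t<0$. Then $U\in\Cb$, $U$ and $f$ vanish for small $t$, and $U_\eps=J(f)$. The support of $f$ is within distance $\eps$ of $\fs(\phi)$. For $\rho<\gamma$ and every multi-index $m$,
\begin{equation}\label{mollb}
\|U_\eps\|_\rho\le C,\qquad\|U_\eps-U\|_\infty\le C\eps^\rho,\qquad\|\partial^mf\|_\infty\le C_m\eps^{\rho-2-|m|}.
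\end{equation}

\begin{lemma}\label{strict}
The set $\cA$ is contained in the support of the law of $u$.
\end{lemma}

\begin{proof}
Let $\phi$ be $(R+1)$-strict, and let $\phi_\eps$ solve $\phi_\eps=X^0+J(b(\phi_\eps)+f)$, with $f$ as in \eqref{moll}. By \eqref{mollb} and Theorem \ref{app}, $\phi_\eps\to\phi$ in $\Cg$. For small $\eps$, $|\sigma(\phi_\eps)|$ is bounded below on $D_R\cap\supp f$. Lemma \ref{force} with $A=0$ gives $\phi_\eps|_{D_R}\in\Lambda_{\rho,R}$. Hence the restriction of any element of $\cA$ lies in every $\Lambda_{\rho,R}$, and Theorem \ref{skel} applies.
\end{proof}

\subsection{High-frequency approximation}

A \emph{frame} is a family of ten unit vectors $\omega_1,\dots,\omega_{10}\in\R^3$, no four of which lie in an affine plane. Every non-empty open subset of the unit sphere contains a frame. The \emph{backward rays} of the frame from $z=(t,x)$ are the segments $\{z-r(1,\omega_i):0<r<t\}$.

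\begin{theorem}\label{hf}
Let $\phi\in\Cb$ equal $u^0$ for small $t$, let $R>T$, and put
\[
\cK=\{z\in\fs(\phi):|x|\le R+1,\ \sigma(\phi(z))=0\}.
\]
Assume that
\begin{itemize}
\item[\rm(a)] $\phi(z)\notin\cZ$ for every $z\in\cK$;
\item[\rm(b)] for some frame, each backward ray from each point of $\cK$ meets $\{\sigma(\phi)\ne0\}$.
\end{itemize}
Then $\phi\in\cA_R$.
\end{theorem}

\begin{proof}
Fix $0<\rho_1<\rho_2<\gamma$. We construct $R$-strict solutions that are bounded for $\|\cdot\|_{\rho_1}$ and converge uniformly to $\phi$. Since $\rho_1$ is arbitrary, the theorem then follows by interpolation. Let $\ell_i(z)=s_i(t-\omega_i\cdot x)$, with the numbers $s_i\in[1,2]$ given by Lemma \ref{nonres}, and let $\ell=(\ell_1,\dots,\ell_{10})$.

\smallskip\emph{Step 1: cut-offs.} For each $i$ there is a smooth function $0\le\zeta_i\le1$, with bounded derivatives on $E$, such that:
\begin{itemize}
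\item $\zeta_i=0$ for small $t$, and $\zeta_i=1$ near $\cK$;
\item $(\partial_t+\omega_i\cdot\nabla)\zeta_i$ is supported in a compact subset of $\{\sigma(\phi)\ne0\}$.
\end{itemize}
For one point of $\cK$, take a product $g_1(t)g_2(x-t\omega_i)$. Here $g_2$ localizes to a thin tube around the ray, and $g_1$ rises from $0$ to $1$ during a short time interval in which the tube lies in $\{\sigma(\phi)\ne0\}$. Finitely many such products $\zeta$ suffice to cover the compact set $\cK$, and we take $\zeta_i=1-\prod(1-\zeta)$.

Choose $\chi\in C_c^\infty(\R^4)$ equal to $1$ near $\cK$, such that all the $\zeta_i$ equal $1$ near $\supp\chi$.

\smallskip\emph{Step 2: the profiles.} Any four of the linear forms $\ell_i$ are independent. By compactness, there is $c_0\in\,]0,1]$ such that, for every unit vector $z\in\R^4$, $|\ell_i(z)|\ge c_0$ for at least seven indices $i$. Also $|\ell_i(z)|\le3$ for all $i$.

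Let $a\in\,]0,1/20]$, to be fixed in Step 3. Choose a smooth $1$-periodic function $P$, with $|P|\le1$, such that
\[
P(\theta)=\begin{cases}1,&|\theta|\le c_0a/4,\\-1,&3c_0a/4\le|\theta|\le4a,\\0,&5a\le|\theta|\le1/2.\end{cases}
\]
Let $\alpha$ be smooth and $1$-periodic, with mean $1$ and support in $[-c_0a/4,c_0a/4]+\mathbb Z$. On $\R^{10}/\mathbb Z^{10}$, define
\[
F(\theta)=\sum_{i=1}^{10}\prod_{j\ne i}\alpha(\theta_j)-9\prod_{j=1}^{10}\alpha(\theta_j).
\]
Its mean is $1$. Its Fourier coefficient at a vector with exactly one non-zero entry $m$ is $9\hat\alpha(m)-9\hat\alpha(m)=0$. So Lemma \ref{nonres} applies to $F$.

Let $\lambda>0$ and $\lambda\ell(z_0)\in\supp F$. At least nine of the numbers $\lambda\ell_i(z_0)$ belong to $\supp\alpha$. If $|z-z_0|=a/\lambda$, then at least six of the numbers $\lambda\ell_i(z)$ are at a distance between $3c_0a/4$ and $4a$ from $\mathbb Z$. Therefore
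\begin{equation}\label{peak}
\sum_iP(\lambda\ell_i(z_0))\ge8,\qquad\sum_iP(\lambda\ell_i(z))\le-2\quad\text{if }|z-z_0|=a/\lambda .
\end{equation}

The projection of $G(r)$ on a line has density $\frac12 1_{[-r,r]}$. Since $\int_0^1|P|\le10a$, it follows that
\begin{equation}\label{thin}
\bigl\|J\bigl(|P(\lambda\ell_i)|\bigr)\bigr\|_\infty\le10\,T(T+1)\,a\qquad(\lambda\ge1).
\end{equation}

\smallskip\emph{Step 3: moving the force onto the peaks.} For small $\eps$, let $U,U_\eps,f$ be given by \eqref{moll}. Set
\[
\lambda=\eps^{-\rho_2/\rho_1},\qquad\delta=N\eps^{\rho_2},
\]
where the constant $N$ is fixed below. Thus $\delta\lambda^{\rho_1}=N$. Define
\[
\Xi=\delta\sum_i\zeta_iP(\lambda\ell_i),\qquad\Xi'=\delta\sum_i(\Box\zeta_i)P(\lambda\ell_i),\qquad
\mathcal R=J\bigl(\chi f\,(F(\lambda\ell)-1)\bigr).
\]
Each $P(\lambda\ell_i)$ is a free wave, so
\begin{equation}\label{launch}
\Box\Xi-\Xi'=2\delta\lambda\sum_is_iP'(\lambda\ell_i)\,(\partial_t+\omega_i\cdot\nabla)\zeta_i .
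\end{equation}
By \eqref{mollb} and Lemma \ref{nonres}, $\|\mathcal R\|_\infty\le C\eps^{\rho_2}$ and $\|\nabla_z\mathcal R\|_\infty\le C\lambda\eps^{\rho_2}$. Let $v\in\Cb$ solve
\[
v=X^0+U_\eps+\Xi-J(\Xi')+\mathcal R+J(b(v)).
\]
The functions $U_\eps$, $\Xi$, $\Xi'$ and $\mathcal R$ are bounded for $\|\cdot\|_{\rho_1}$, uniformly in $\eps$. By Theorem \ref{app}, so is $v$. Moreover, $v=u^0$ for small $t$, and
\begin{equation}\label{vforce}
\Box v-b(v)=\chi fF(\lambda\ell)+(1-\chi)f+(\Box\Xi-\Xi').
\end{equation}

The difference $r=v-\phi-\Xi$ satisfies
\[
|r|\le|U_\eps-U|+|\mathcal R|+J(|\Xi'|)+\operatorname{Lip}b\;J(|\Xi|+|r|).
\]
By \eqref{mollb}, \eqref{thin} and Gronwall's lemma, $\|r\|_\infty\le C_1a\delta+C_2\eps^{\rho_2}$. The constant $C_1$ depends only on $T$, $b$ and the $\zeta_i$. The constant $C_2$ may depend on $a$, but not on $N$ or $\eps$. We first fix $a$ with $C_1a\le1/4$, and then $N\ge4\max(C_2,\|\phi\|_{\rho_2})$. Thus
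\begin{equation}\label{close}
\|v-\phi-\Xi\|_\infty\le\delta/2,\qquad|\phi(z)-\phi(z')|\le\delta/4\quad\text{if }|z-z'|\le\eps .
\end{equation}

\smallskip\emph{Step 4: cutting the peaks.} Let $\cK_\eps=\{|x|\le R\}\cap\supp(\chi fF(\lambda\ell))$, a compact subset of $E$. Take $z_0\in\cK_\eps$. Within distance $\eps$ of $z_0$ there is a point $z'\in\fs(\phi)$ with $|x'|\le R+1$. By (a), $\phi(z')$ lies in $\R\setminus\cZ$, which is the closure of $\{\sigma\ne0\}$. So there is a level $c$ with
\[
\sigma(c)\ne0,\qquad|c-\phi(z_0)|\le\delta/2 .
\]
Let $B$ be the open ball with centre $z_0$ and radius $a/\lambda\le\eps$. For small $\eps$, all the $\zeta_i$ equal $1$ on $\bar B$. By \eqref{close}, $|v-\Xi-c|\le5\delta/4$ on $\bar B\cap E$. Hence \eqref{peak} gives
\begin{equation}\label{island}
v(z_0)>c,\qquad v<c\ \text{ on }\partial B\cap E,\qquad v-c\le12\delta\ \text{ on }B\cap E .
\end{equation}
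By compactness, there are finitely many such pairs $(B_j,c_j)$ for which the sets $B_j\cap\{v>c_j\}$ cover $\cK_\eps$. The balls may overlap. Define
\[
\psi=v-\max_jg_j,\qquad g_j=(v-c_j)_+1_{B_j},
\]
with $\psi=v$ if $\cK_\eps$ is empty.

By \eqref{island} and the convexity of $E$, each H\"older seminorm of $g_j$ is at most that of $v$. The same is then true of $\max_jg_j$. Therefore $\psi\in\Cb$, the norm $\|\psi\|_{\rho_1}$ is bounded uniformly in $\eps$, and $\|\psi-\phi\|_\infty\le23\delta$. Also $\psi=u^0$ for small $t$.

It remains to check that $\sigma(\psi(z))\ne0$ for $z\in\fs(\psi)$ with $|x|\le R$. This is clear if $\psi(z)$ is one of the $c_j$. Suppose that it is not. Then all the $g_j(z)$ vanish, and $v(z)<c_j$ whenever $z\in\bar B_j$. So $\psi=v$ near $z$, and $z\notin\cK_\eps$. By \eqref{vforce}, $z$ belongs to the support of $(1-\chi)f$ or of $\Box\Xi-\Xi'$.

In the second case, \eqref{launch} and Step 1 show that $|\sigma(\phi(z))|$ is bounded below independently of $\eps$. The same holds in the first case, for small $\eps$: the point $z$ then lies outside a fixed neighbourhood of $\cK$, and within $\eps$ of the compact set $\fs(\phi)\cap\{|x|\le R+1\}$. Since $\|\psi-\phi\|_\infty\to0$, we get $\sigma(\psi(z))\ne0$ for small $\eps$.
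\end{proof}

\section{Support theorem}\label{s3}

\begin{theorem}\label{main}
Assume Hypothesis {\rm(H)} and one of the following conditions:
\begin{itemize}
\item[\rm(i)] $\sigma$ does not vanish identically on any interval;
\item[\rm(ii)] $v_0$ and $\tilde v_0$ are constant;
\item[\rm(iii)] $\sigma(v_0(x))\ne0$ for every $x\in\R^3$.
\end{itemize}
Then the topological support of the law of $u$ in $\Cg$ is the set $\cS$ defined in \eqref{S}.
\end{theorem}

\begin{proof}
\emph{The support is contained in $\cS$.} The set $\cS$ is closed. Indeed, if $\phi_n\to\phi$ and $\phi\in\cZ$ on the support of a test function, then the same holds for $\phi_n$ when $n$ is large. So it suffices to show that $u\in\cS$ almost surely.

If $z\notin\cO^+$ and $t>0$, then $\sigma(u^0)=0$ on the closed backward cone with vertex $z$. By \eqref{stab}, $u(z)=u^0(z)$ almost surely. By continuity, $u=u^0$ on $E\setminus\cO^+$ almost surely.

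For $\zeta\in C_c^\infty(]0,T[\times\R^3)$, the stochastic Fubini theorem gives
\begin{equation}\label{weak}
\int\bigl(u\,\Box\zeta-b(u)\zeta\bigr)\,dz=\sum_j\int_0^T\langle\zeta(s)\sigma(u(s)),e_j\rangle_\hac\,dW_j(s).
\end{equation}
On the event that $\sigma(u)=0$ on $\supp\zeta$, the right-hand side has zero quadratic variation, and so it vanishes almost surely. Apply this to a countable dense set of test functions in each rational ball. We obtain $\Box u=b(u)$ in $\{u\in\cZ\}$ almost surely.

By Lemma \ref{strict}, the converse inclusion follows once we prove $\cS\subset\cA$.

\smallskip\emph{Cases {\rm(ii)} and {\rm(iii)}.} If $\cO$ is empty, then $\cS=\{u^0\}\subset\cA$. Otherwise, let $t_*$ be the infimum of the times of the points of $\cO$. In case (ii), $u^0$ does not depend on $x$; in case (iii), $t_*=0$. In both cases, for every $R'$ there are times $s>t_*$, arbitrarily close to $t_*$, such that
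\begin{equation}\label{slab}
\sigma(u^0(s,x))\ne0\quad\text{for }|x|\le R'.
\end{equation}
It follows that $E\setminus\cO^+=[0,t_*]\times\R^3$, and that $u^0(t_*,x)\notin\cZ$ for all $x$.

Let $\phi\in\cS$, $R>T$ and $R'>R+T+2$. For $s$ as in \eqref{slab}, define
\[
\phi_s(t,x)=\begin{cases}u^0(t,x),&t\le s,\\u^0(2s-t,x),&s\le t\le2s-t_*,\\\phi(t-2(s-t_*),x),&t\ge2s-t_*.\end{cases}
\]
Put $\phi'=u^0+\chi(x)(\phi_s-u^0)$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ for $|x|\le R'$. Then $\phi'\in\Cb$ and $\phi'=u^0$ for $t\le s$.

The noiseless equation is invariant under time reversal. For $|x|\le R'$, the values of $\phi'$ at the two junction times lie outside $\cZ$. Hence $\phi'$ satisfies condition (a) of Theorem \ref{hf}. The points of $\cK$ have $t>s$, and their backward rays cross $\{t=s\}$ at points with $|x|\le R'$. So (b) holds for any frame, and $\phi'\in\cA_R$. As $R'\to\infty$ and $s\downarrow t_*$, we have $\phi'\to\phi$ in $\Cg$ by interpolation. Thus $\phi\in\cA_R$ for every $R$.

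\smallskip\emph{Case {\rm(i)}.} Here $\cZ$ is empty. Let $B,B'$ be disjoint closed balls in $\{t>0\}\subset\R^4$. Say that $B'$ \emph{lights} $B$ if, for some frame, all backward rays from all points of $B$ meet $B'$. Suppose that the centre of $B'$ lies on the backward light cone of a point $z\notin B'$. Then $B'$ lights every sufficiently small ball centred at $z$. We claim that
\begin{equation}\label{light}
\begin{gathered}
\text{if $\psi\in\cA$, $B'$ lights $B$, and $\sigma(\psi)\neq0$ on $B'\cap E$,}\\
\text{then $\psi+g\in\cA$ for every $g\in\Cg$ supported in $B$.}
\end{gathered}
\end{equation}
To see this, take $(R+1)$-strict solutions $\psi_n\to\psi$. For large $n$, Theorem \ref{hf} applies to $\psi_n+g$, because the corresponding set $\cK$ is contained in $B$. Hence $\psi+g\in\cA_R$ for every $R$.

Let $\phi=u^0+g\in\cS$. We may assume that $\supp g$ is a compact subset of $\cO^+$. Indeed, $g$ is the limit in $\Cg$ of the functions $\operatorname{sign}(g)(|g|-\kappa)_+$, multiplied by spatial cut-offs.

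Fix $z\in\supp g$. The open backward cone of $z$ contains a point $z_1\in\cO\setminus\supp g$. Otherwise, consider the closure of the intersection of this cone with $\cO$. An earliest point of that closure would lie in $\supp g\subset\cO^+$, and would therefore be preceded by another point of the intersection. We may take $z_1$ at a positive time.

Choose $z_2$ on the forward light cone of $z_1$ and on the backward light cone of $z$. Next choose, in this order, small pairwise disjoint balls $B_1,B_2,B_3$ centred at $z_1,z_2,z$, such that:
\begin{itemize}
\item $B_1\subset\cO\setminus\supp g$, and $B_1$ lights $B_2$;
\item the ball $B_2'$, concentric with $B_2$ and of half its radius, lights $B_3$.
\end{itemize}
Suppose that $\psi\in\cA$ equals $u^0$ on $B_1$, and that $g_3\in\Cg$ is supported in $B_3$. Take $c$ with $\sigma(c)\ne0$, and $g_2\in\Cg$ supported in $B_2$ with $\psi+g_2=c$ on $B_2'$. Three applications of \eqref{light} give, in turn,
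\[
\psi+g_2\in\cA,\qquad\psi+g_2+g_3\in\cA,\qquad\psi+g_3\in\cA .
\]
Cover $\supp g$ by the interiors of finitely many balls $B_3$, and write $g=\sum_j\chi_jg$ with a subordinate partition of unity. Starting from $u^0\in\cA$, add the terms one at a time. Every partial sum vanishes on all the balls $B_1$, so each addition is allowed. Hence $\phi\in\cA$.
\end{proof}

In the setting of \cite{DS14}, this gives the following.

\begin{corollary}
Let $\Gamma(dx)=|x|^{-\beta}dx$ with $\beta\in\,]0,2[$, let $v_0=\tilde v_0=0$, and let $\sigma,b$ be Lipschitz continuous. Fix $t_0\in\,]0,T[$, a compact set $K\subset\R^3$ and $\rho<\gamma=(2-\beta)/2$. The support of the law of $u$ in $C^\rho([t_0,T]\times K)$ is the closure of the set of restrictions of the elements of $\cS$. If $\sigma$ vanishes on no interval, there are only two possibilities:
\begin{itemize}
\item[\rm(1)] $\sigma(0)=b(0)=0$, and $u\equiv0$;
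\item[\rm(2)] $(\sigma(0),b(0))\neq(0,0)$, and the support is the closure of the set of all smooth functions.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion follows from the continuity of the restriction map, and (1) follows from uniqueness. In case (2), either $\sigma(0)\ne0$, or $u^0$ is non-constant on every interval $[0,t]$. In both situations $t_*=0$, so that $\cS=\{\phi\in\Cg:\phi(0,\cdot)=0\}$. The restrictions of these functions include all smooth functions, and are limits of smooth functions in $C^\rho$.
\end{proof}

Similarly, for the hyperbolic Anderson model $\Box u=u\dot M$ with $v_0=1$ and $\tilde v_0=0$, the support consists of all $\phi\in\Cg$ with $\phi(0,\cdot)=1$.

\begin{remark}[The assumptions on the noise are necessary]
Take $\sigma=1$, $b=0$ and null initial conditions, and suppose that $u$ exists as a random field. If $\|\varphi\|_\hac=0$ for some $\varphi\ne0$, then \eqref{weak} with $\zeta=g(t)\varphi(x)$ gives a non-trivial linear relation satisfied by $u$. So the support is not $\cS$.

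Suppose that $u$ has paths in $\Cg$. Since $u$ is Gaussian, Fernique's theorem gives, for $\rho'<\gamma$ and $|x|\le1$,
\[
\int_{|\xi|\ge1}|1-e^{i\xi\cdot x}|^2|\xi|^{-2}\mu(d\xi)\le C\,\E|u(T,x)-u(T,0)|^2\le C|x|^{2\rho'}.
\]
Integrating against $|x|^{-3-2\rho}dx$, with $\rho<\rho'$, we obtain (H1).
\end{remark}

\begin{remark}[The alternative (i)--(iii) cannot be omitted]\label{ex}
Let $T=3$, $b=0$ and $\sigma(u)=(u-1)_+$. Choose a smooth function $0\le g\le2$ supported in $[0.9,1.1]\cup[2.4,2.6]$, with $g(1)=2$, $g\le1$ on the second interval, and $g=1$ near $5/2$. Let $X^0(t,x)=u^0(t,x)$ be the mean of $g$ over $[t-|x|,t+|x|]$. This is a free wave. Put
\[
\mathcal N=\{2\le t+|x|\le3\},\qquad\mathcal D=\mathcal N\cap\{t-|x|\ge2\},\qquad\mathcal N'=\mathcal N\cap\{t-|x|\le2\}.
\]
Then $u^0\le2/3$ on $\mathcal N'$ and $u^0\le1$ on $\mathcal D$. Also $u^0=1$ near the point $(5/2,0)$, which lies in $\cO^+$ because $u^0(1,0)=2$. Adding to $u^0$ a non-zero bump function $\ge0$ supported near this point gives an element $\phi$ of $\cS$.

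The backward light cones of the points of $\mathcal D$ lie in $\mathcal N$. By \eqref{k1} and Gronwall's lemma, $u=u^0$ on $\mathcal D$ up to the first time that $u$ reaches $1$ on $\mathcal N'$. Thus, almost surely, $\sup_{\mathcal N}|u-\phi|<1/3$ implies $u=u^0$ on $\mathcal D$. Therefore $\phi$ is not in the support.
\end{remark}

\begin{remark}
Two questions are not settled here, both for $\cZ\ne\emptyset$. The first is an explicit description for general initial conditions; Remark \ref{ex} shows that it must take the Huygens principle into account. The second concerns a fixed exponent $\rho$. Hypothesis (H) persists when $\gamma$ is decreased. So, under (ii) or (iii), the support in $C^\rho(D_R)$ contains the restriction of every function that satisfies the two conditions in \eqref{S} and is locally H\"older continuous of some order greater than $\rho$. We have not proved this for functions that are only in the little H\"older class of order $\rho$.
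\end{remark}

\section{Auxiliary results}\label{s4}

The first lemma estimates the kernels $K_z[Z]$. The transfer of increments from $G$ to $Z$ in its proof comes from Dalang and Sanz-Sol\'e \cite{DSS}; see also \cite{HHN}. Recall that $\tn{\cdot}$ is the norm of $L^p(\Omega;\hac_T)$, and put
\[
|Z(s)|_{p,\rho}=\sup_x\|Z(s,x)\|_p+\sup_{x\ne x'}\frac{\|Z(s,x)-Z(s,x')\|_p}{|x-x'|^\rho}.
\]

\begin{lemma}\label{kernel}
Let $p\ge2$ and $\rho<\gamma$. For every jointly measurable random field $Z$,
\begin{align}
\tn{K_{t,x}[Z]}^2&\le C\int_0^t\sup_{|y-x|=t-s}\|Z(s,y)\|_p^2\,ds,\label{k1}\\
\tn{K_{t,x}[Z]-K_{t,x'}[Z]}^2&\le C|x-x'|^{2\rho}\int_0^t|Z(s)|_{p,\rho}^2\,ds,\label{k2}\\
\tn{K_z[Z]-K_{z'}[Z]}&\le C|z-z'|^\rho\sup_s|Z(s)|_{p,\rho}.\label{k3}
\end{align}
\end{lemma}

\begin{proof}
Fix $\rho_0\in\,]\rho,\gamma[$. We may replace $\mu$ by $e^{-\eps|\xi|^2}\mu$ and use monotone convergence at the end. So we assume that $\Gamma$ is a bounded continuous function; the constants will depend on $\mu$ only through an upper bound for the integral in (H1). Extend $Z$ by zero outside $[0,T]$. We prove \eqref{k1} and \eqref{k2} for $t\le T+2$.

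The Fourier transform of $e^{-|x|/r}/|x|$ is $4\pi/(r^{-2}+|\xi|^2)$. Hence, for $r$ in a bounded range,
\begin{equation}\label{m}
\sup_{y}\int_{|x-y|\le r}\frac{\Gamma(x)}{|x-y|}\,dx\le C\int\frac{\mu(d\xi)}{r^{-2}+|\xi|^2}\le Cr^{2\rho_0}.
\end{equation}
The measure $G(r)\star G(r)$ has density $(8\pi|x|)^{-1}1_{\{|x|\le2r\}}$. By \eqref{m} and Minkowski's inequality, every random function $Y$ satisfies
\begin{equation}\label{basic}
\bigl\|\,\|YG(r)\|_\hac\bigr\|_p\le C\sup_{|y|=r}\|Y(y)\|_p .
\end{equation}
This gives \eqref{k1}.

\smallskip\emph{Increments in space.} Let $\tau_\eta$ be the translation by $\eta$, with $0<|\eta|\le1$. Let $1\le\nu\le2/|\eta|$, and let $Y$ be a smooth random function with $\|\partial^mY(y)\|_p\le\nu^{|m|}$ for $|m|\le2$. We claim that
\begin{equation}\label{smoothY}
\bigl\|\,\|(\tau_\eta-1)(YG(r))\|_\hac\bigr\|_p\le C(\nu|\eta|)^{\rho_0},\qquad0<r\le T+2 .
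\end{equation}
Using a finite partition of unity at scale $r$, we may assume that the support of $Y$ has diameter at most $r$, and that $\|\partial^mY(y)\|_p\le C(\nu/r)^{|m|}$. The autocorrelation of the measure $YG(r)$ then has a density $H$ that vanishes for $|x|>r$. For $0<|x|<2r$,
\[
H(x)=\frac1{16\pi^2|x|}\int_0^{2\pi}Y(y_\theta)Y(y_\theta-x)\,d\theta,\qquad y_\theta=\frac x2+\sqrt{r^2-\frac{|x|^2}4}\;n_\theta(x),
\]
where $n_\theta(x)$ runs uniformly over the unit circle orthogonal to $x$. Locally, $n_\theta$ can be chosen smooth and homogeneous of degree zero. For $|x|\le3r/2$ we then have $|\nabla^jy_\theta|\le Cr|x|^{-j}$, $j=1,2$. Consequently
\[
\|H(x)\|_{p/2}\le C|x|^{-1},\qquad\|\nabla^2H(x)\|_{p/2}\le C\nu^2|x|^{-3}.
\]
Now
\[
\|(\tau_\eta-1)(YG(r))\|_\hac^2=\int\bigl(2H(x)-H(x+\eta)-H(x-\eta)\bigr)\Gamma(x)\,dx .
\]
Put $d=2\nu|\eta|$. By \eqref{m}, the region $|x|\le d$ contributes at most $Cd^{2\rho_0}$ in $L^{p/2}(\Omega)$. By Taylor's formula, the remaining region contributes at most
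\[
Cd^2\int_{d<|x|\le T+3}|x|^{-3}\Gamma(x)\,dx\le Cd^2\sum_{j\ge0}(2^jd)^{2\rho_0-2}\le Cd^{2\rho_0}.
\]
This proves \eqref{smoothY}.

To prove \eqref{k2}, we may assume that $x=0$ and $x'=\eta$, with $|\eta|\le1$. Fix $s$, write $r=t-s$ and $Z=Z(s,\cdot)$, and normalize $|Z(s)|_{p,\rho}=1$. The difference of the two kernels at time $s$ is
\[
\tau_\eta\bigl[(Z(\cdot+\eta)-Z)G(r)\bigr]+(\tau_\eta-1)(ZG(r)).
\]
By \eqref{basic}, the first term has norm at most $C|\eta|^\rho$. For the second, let $Z_j$ be a mollification of $Z$ at scale $2^{-j}$, and choose $j_0$ with $2^{-j_0}\le|\eta|<2^{1-j_0}$. Apply \eqref{smoothY} to $Z_0$ with $\nu=1$, and to $2^{j\rho}(Z_j-Z_{j-1})$ with $\nu=2^j$, $1\le j\le j_0$. Apply \eqref{basic} to $Z-Z_{j_0}$. The total is at most
\[
C\sum_{j\le j_0}2^{-j\rho}(2^j|\eta|)^{\rho_0}+C|\eta|^\rho\le C|\eta|^\rho .
\]
Integration in $s$ gives \eqref{k2}.

\smallskip\emph{Increments in time.} Normalize $\sup_s|Z(s)|_{p,\rho}=1$. Write $k(t,x)=K_{t,x}[Z]$, which is zero for $t\le0$. For $0<l\le1$, let $\vartheta_l$ be a non-negative spatial mollifier at scale $l$, and $k_l=\vartheta_l\star_xk$. By \eqref{k2},
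\[
\tn{k-k_l}\le Cl^\rho,\qquad\tn{\Delta_xk_l}\le Cl^{\rho-2}.
\]
Since $G$ is the fundamental solution of $\Box$,
\[
k_l(t+l,x)-2k_l(t,x)+k_l(t-l,x)=\int(l-|t-r|)_+\Delta_xk_l(r,x)\,dr+q,
\]
where $q(s,y)=(l-|t-s|)_+\vartheta_l(x-y)Z(s,y)$. By \eqref{m}, $\tn{q}^2\le C\int_{|x|\le2l}\Gamma(x)\,dx\le Cl^{1+2\rho_0}$. So the second differences of $k$ in time, with step $l$, have norm at most $Cl^\rho$. It follows that
\[
\tn{k(t+l,x)-k(t,x)}\le\tfrac12\tn{k(t+2l,x)-k(t,x)}+Cl^\rho .
\]
Iterate until the step exceeds $1/2$, and use \eqref{k1}. Since $\rho<1$, this bounds the left-hand side by $Cl^\rho$. Together with \eqref{k2}, this yields \eqref{k3}.
\end{proof}

The second lemma is the non-resonance estimate used in Theorem \ref{hf}.

\begin{lemma}\label{nonres}
Given a frame, there are $s_1,\dots,s_{10}\in[1,2]$ such that the forms $\ell_i(z)=s_i(t-\omega_i\cdot x)$ have the following property. Let $F$ be smooth on $\R^{10}/\mathbb Z^{10}$, with mean $1$, and with $\hat F(k)=0$ whenever $k$ has exactly one non-zero entry. Let $\eta>0$, $\eps\in\,]0,1]$ and $\lambda=\eps^{-1-\eta}$. Let $g$ be smooth on $E$ and vanish for small $t$, with $\|\partial^mg\|_\infty\le C_m\eps^{-2-|m|}$ for all $m$. Then $\mathcal R=J(g\,(F(\lambda\ell)-1))$ satisfies
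\[
\|\mathcal R\|_\infty\le C,\qquad\|\nabla_z\mathcal R\|_\infty\le C\lambda,
\]
where $C$ depends only on $T$, $\ell$, $F$, $\eta$ and the constants $C_m$.
\end{lemma}

\begin{proof}
Only vectors $k\in\mathbb Z^{10}$ with at least two non-zero entries occur in the Fourier series of $F-1$. For such a $k$, write $2\pi\sum_ik_i\ell_i(z)=\xi_0t+\xi'\cdot x$, and put
\[
Q_k=\xi_0^2-|\xi'|^2=8\pi^2\sum_{i<j}k_ik_js_is_j(1-\omega_i\cdot\omega_j).
\]
Choose $i\ne j$ with $k_ik_j\ne0$. Then $Q_k$ is affine in $s_i$. Its slope is affine in $s_j$, with a slope whose modulus is bounded below independently of $k$. Distinguish according to whether the first slope exceeds $r^{1/2}$ in modulus. This shows that the set of $s\in[1,2]^{10}$ with $|Q_k|<r$ has measure at most $Cr^{1/2}$. By the Borel--Cantelli lemma, for almost every $s$ there is $c>0$ such that $|Q_k|\ge c|k|^{-22}$ for all these $k$. Fix such an $s$.

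Let $E_k=\exp(i\lambda(\xi_0t+\xi'\cdot x))$. For any smooth function $\varphi$,
\[
\Box(\varphi E_k)=-\lambda^2Q_kE_k(1-\mathcal M)\varphi,\qquad\mathcal M=\frac{2i\lambda(\xi_0\partial_t-\xi'\cdot\nabla)+\Box}{\lambda^2Q_k}.
\]
Fix an integer $q\ge2/\eta$. Taking $\varphi=-(\lambda^2Q_k)^{-1}\sum_{j<q}\mathcal M^jg$ and using uniqueness for the wave equation, we get
\[
J(gE_k)=-\frac{E_k}{\lambda^2Q_k}\sum_{j<q}\mathcal M^jg+J(E_k\mathcal M^qg).
\]
Since $\lambda\eps\ge1$,
\[
\|\partial^m\mathcal M^jg\|_\infty\le C|k|^{23j}(\lambda\eps)^{-j}\eps^{-2-|m|}\qquad(j\le q,\ |m|\le1).
\]
Moreover, $\lambda^{-2}\eps^{-2}\le1$ and $(\lambda\eps)^{-q}\eps^{-2}\le1$. The operator $J$ is bounded for the supremum norm, and it commutes with derivatives on functions that vanish for small $t$. Hence
\[
\|J(gE_k)\|_\infty+\lambda^{-1}\|\nabla_zJ(gE_k)\|_\infty\le C|k|^{23q+1}.
\]
Summation against the rapidly decreasing coefficients $\hat F(k)$ ends the proof.
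\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

All the equations used above are of the form $X=\Psi(X)$, where
\[
\Psi(X)=V+I(A(X))+I_n(B(X))+\langle K_\cdot[\sigma(X)],h\rangle_{\hac_T}+J\bigl(b(X)+\sigma(X)k\bigr).
\]
Here $V$ and $h$ are deterministic, $A$ and $B$ are Lipschitz functions, and $k$ is predictable. Fix $\rho<\gamma$. Let $L$ be a deterministic bound for $\|V\|_\rho$, $\|h\|_{\hac_T}$, $\sup_s\|k(s)\|_{C^\rho(\R^3)}$, $|A(0)|$, $|B(0)|$ and the Lipschitz constants of $A$ and $B$. By a \emph{cone} we mean either $E$ or a set $\{z\in E:|x-x_0|\le R-t\}$ with $R>0$.

\begin{theorem}\label{app}
The equation $X=\Psi(X)$ has a unique continuous adapted solution with bounded second moments. For every $p\ge2$, the following hold with constants that depend on $V,A,B,h,k$ only through $L$, and do not depend on $n$.
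\begin{itemize}
\item[\rm(1)] $\|X(z)\|_p\le C$ and $\|X(z)-X(z')\|_p\le C|z-z'|^\rho$. In particular, $\|X\|_\rho\le C$ if $A=B=0$ and $k$ is deterministic.
\item[\rm(2)] For every cone $D$, every stopping time $\tau$, and every continuous adapted field $Y$ with bounded $p$-th moments,
\begin{equation}\label{stab}
\sup_{z\in D}\|(X-Y)(z)1_{\{t\le\tau\}}\|_p\le C\sup_{z\in D}\|(Y-\Psi(Y))(z)1_{\{t\le\tau\}}\|_p .
\end{equation}
\item[\rm(3)] For $\rho'<\rho$ and $R>T$, $\E\|X\|_{\rho',R}^p\le C_{\rho',R}$. Suppose that $X_m$ and $X$ solve equations of this form with the same $L$, and that $\sup_{D_R}\|X_m(z)-X(z)\|_p\to0$ for all $p$. Then $\E\|X_m-X\|_{\rho',R}^p\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put
\[
N_D(Z,t)=\sup\{\|Z(s,x)\|_p:(s,x)\in D,\ s\le t\},\qquad N_\rho(Z,t)=\sup_{s\le t}|Z(s)|_{p,\rho}.
\]
Let $\mathcal L$ be any of the four operators $I$, $I_n$, $\langle K_\cdot[\,\cdot\,],h\rangle_{\hac_T}$ and $J$. Then
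\begin{gather*}
N_D(\mathcal LZ,t)^2\le C\int_0^tN_D(Z,s)^2\,ds,\qquad N_\rho(\mathcal LZ,t)^2\le C\int_0^tN_\rho(Z,s)^2\,ds,\\
\|\mathcal LZ(z)-\mathcal LZ(z')\|_p\le CN_\rho(Z,T)|z-z'|^\rho .
\end{gather*}
For the first three operators, this follows from Lemma \ref{kernel} and the Burkholder or Cauchy--Schwarz inequality. For $I_n$ we also use \eqref{In}, and the fact that $(s,x)\in D$ implies $(s',x)\in D$ for $0\le s'\le s$. For $J$ it is immediate, since $[G(r)\star Z(s,\cdot)](x)$ is $r$ times the mean of $Z(s,x+r\omega)$ over unit vectors $\omega$.

The coefficients are Lipschitz and $k$ is bounded in $C^\rho$. Therefore
\begin{gather*}
N_D(\Psi(X)-\Psi(Y),t)^2\le C\int_0^tN_D(X-Y,s)^2\,ds,\\
N_\rho(\Psi(X),t)^2\le C+C\int_0^tN_\rho(X,s)^2\,ds .
\end{gather*}
Consider the Picard iterates starting from $V$. By the second inequality they are uniformly bounded for $N_\rho(\cdot,T)$. They then satisfy (1) uniformly, and have continuous versions by Kolmogorov's criterion. By the first inequality they converge in $L^p(\Omega)$, uniformly on $E$. This gives existence and (1).

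For every stopping time $\tau$, we have $1_{\{t\le\tau\}}\mathcal LZ=1_{\{t\le\tau\}}\mathcal L(Z1_{[0,\tau]})$. The bound on $N_D$ and Gronwall's lemma thus give (2), and hence uniqueness.

Finally, the first part of (3) follows from (1) and Kolmogorov's criterion. For the second, interpolation with (1) shows that, for $\rho'<\rho''<\rho$, the $L^p$ increments of $X_m-X$ on $D_R$ are at most $o(1)|z-z'|^{\rho''}$. Kolmogorov's criterion with large $p$ concludes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMS} Bally, V., Millet, A. and Sanz-Sol\'e, M. (1995). Approximation and support theorem in H\"older norm for parabolic stochastic partial differential equations. \emph{Ann. Probab.} \textbf{23} 178--222.
\bibitem{BLR} Bardos, C., Lebeau, G. and Rauch, J. (1992). Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.} \textbf{30} 1024--1065.
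\bibitem{BPP} Beauchard, K., Perrin, T. and Pozzoli, E. (2026). Approximate controllability of a bilinear wave equation and minimum time. arXiv:2601.19544.
\bibitem{Dal} Dalang, R.C. (1999). Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. \emph{Electron. J. Probab.} \textbf{4}, no. 6.
\bibitem{DQ} Dalang, R.C. and Quer-Sardanyons, L. (2011). Stochastic integrals for spde's: A comparison. \emph{Expo. Math.} \textbf{29} 67--109.
\bibitem{DSS} Dalang, R.C. and Sanz-Sol\'e, M. (2009). H\"older--Sobolev regularity of the solution to the stochastic wave equation in dimension three. \emph{Mem. Amer. Math. Soc.} \textbf{199}, no. 931.
\bibitem{D18} Delgado-Vences, F.J. (2018). A proof of a support theorem for stochastic wave equations in H\"older norm with some general noises. arXiv:1807.03161.
\bibitem{DS14} Delgado-Vences, F.J. and Sanz-Sol\'e, M. (2014). Approximation of a stochastic wave equation in dimension three, with application to a support theorem in H\"older norm. \emph{Bernoulli} \textbf{20} 2169--2216.
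\bibitem{DS16} Delgado-Vences, F.J. and Sanz-Sol\'e, M. (2016). Approximation of a stochastic wave equation in dimension three, with application to a support theorem in H\"older norm: The non-stationary case. \emph{Bernoulli} \textbf{22} 1572--1597.
\bibitem{Han} Han, Y. (2023). A support theorem for parabolic stochastic PDEs with nondegenerate H\"older diffusion coefficients. arXiv:2302.00502.
\bibitem{HHN} Hu, Y., Huang, J. and Nualart, D. (2013). On H\"older continuity of the solution of stochastic wave equations. arXiv:1308.6607.
\bibitem{MS94} Millet, A. and Sanz-Sol\'e, M. (1994). The support of the solution to a hyperbolic SPDE. \emph{Probab. Theory Related Fields} \textbf{98} 361--387.
\bibitem{MS00} Millet, A. and Sanz-Sol\'e, M. (2000). Approximation and support theorem for a wave equation in two space dimensions. \emph{Bernoulli} \textbf{6} 887--915.
\bibitem{Nash} Nash, J. (1954). $C^1$ isometric imbeddings. \emph{Ann. of Math.} \textbf{60} 383--396.
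\bibitem{Ouz} Ouzahra, M. (2019). Controllability of the semilinear wave equation governed by a multiplicative control. arXiv:1901.04726.
\bibitem{SV} Stroock, D.W. and Varadhan, S.R.S. (1972). On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} \textbf{III} 333--359.
\end{thebibliography}

\end{document}
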